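\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\I}{\mathcal I}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\bb}{\mathfrak b}
\newcommand{\spl}{\mathfrak s}
\newcommand{\st}{\mid}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\pol}[2]{\binom{#1}{#2}\to\binom{#1}{#2}_2}
\newcommand{\npol}[3]{\binom{#1}{#2}\nrightarrow\genfrac{[}{]}{0pt}{}{#1}{#2}_{#3}}
\DeclareMathOperator{\ot}{ot}
\DeclareMathOperator{\cf}{cf}
\renewcommand{\emptyset}{\varnothing}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Bounding numbers and the strong polarized relation]{Milner--Rado decompositions, bounding numbers and the strong polarized relation}
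\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the problem of whether the strong polarized partition relation
$\pol{\kappa^{++}}{\kappa^+}$ can hold for some infinite cardinal $\kappa$.
We prove that it fails whenever $\kappa$ is regular and uncountable,
$2^{\aleph_0}\leq\kappa^+$ and the bounding number $\bb_\kappa$ exceeds
$\kappa^{++}$. In fact, there is then a coloring of $\kappa^{++}\times\kappa^+$
by natural numbers that takes every value on every rectangle of full size.
No guessing principle, and no upper bound on $2^\kappa$ or $2^{\kappa^+}$, is
assumed. The proof uses a form of the Milner--Rado paradox whose pieces absorb
$\kappa^{++}$ many prescribed sets. We also show that the relation fails when
$\spl_\kappa>\kappa^{++}$, and that if $\kappa$ is the successor of a regular
cardinal and $2^{\aleph_0}\leq\kappa^+$, then one of the three strong polarized
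relations among $\kappa$, $\kappa^+$ and $\kappa^{++}$ fails. The general
problem is not settled here.
\end{abstract}

\maketitle

\section{Introduction}

For infinite cardinals $\theta>\nu$, a \emph{full rectangle} in
$\theta\times\nu$ is a set $A\times X$ with $A\in[\theta]^\theta$ and
$X\in[\nu]^\nu$. The \emph{strong polarized relation} $\pol{\theta}{\nu}$ asserts
that every function $c:\theta\times\nu\to2$ is constant on some full rectangle.
We write $\npol{\theta}{\nu}{\chi}$ if there is a function
$c:\theta\times\nu\to\chi$ that takes all $\chi$ values on every full rectangle.
For $\chi\geq 2$ this refutes the strong polarized relation.

Erd\H{o}s, Hajnal and Rado \cite{EHR} showed that $\pol{\nu^+}{\nu}$ fails when
$2^\nu=\nu^+$. On the other hand, for regular $\nu$ it holds when the splitting
number $\spl_\nu$ exceeds $\nu^+$, which is consistent for $\nu=\omega$ and for
suitable large cardinals. It can also hold at singular strong limit cardinals.
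See \cite{Garti, GartiShelah} for these results and their history. No model is
known in which it holds at a successor cardinal, and Garti
\cite[Question 2.5]{Garti} records the following as a major open problem.

\begin{question}\label{question_main}
Is it consistent that $\pol{\kappa^{++}}{\kappa^+}$ holds for some infinite
cardinal $\kappa$?
\end{question}

The closest earlier result is due to Garti \cite{Garti}. He proved in ZFC that,
for uncountable $\kappa$, the three-dimensional analogue of this relation on
$\kappa^{++}\times\kappa^+\times\kappa$, called the \emph{terraced cube
relation}, fails. His argument uses the third coordinate to turn a coloring with
many colors into one with two colors. In two dimensions, strong counterexamples
can be added by forcing, as was shown by Prikry \cite{Prikry}.

In this article we answer Question \ref{question_main} negatively when the
bounding number at $\kappa$ is large and the continuum is not. Recall that, for
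regular $\nu$, $\bb_\nu$ is the least size of a subset of ${}^\nu\nu$ that is
unbounded in the ordering $\leq^*$ of eventual domination. It is a regular
cardinal greater than $\nu$.

\begin{theorem}\label{theorem_main}
Suppose $\kappa$ is a regular uncountable cardinal, $2^{\aleph_0}\leq\kappa^+$
and $\bb_\kappa>\kappa^{++}$. Then
\[\npol{\kappa^{++}}{\kappa^+}{\omega}.\]
In particular, $\pol{\kappa^{++}}{\kappa^+}$ fails.
\end{theorem}

The hypothesis implies $2^{\kappa^+}\geq2^\kappa>\kappa^{++}$, so the theorem of
Erd\H{o}s, Hajnal and Rado does not apply. By work of Cummings and Shelah
\cite{CummingsShelah}, the hypothesis is consistent relative to ZFC, both with
$\bb_{\kappa^+}=\kappa^{++}$ and with $\bb_{\kappa^+}>\kappa^{++}$. Theorem
\ref{theorem_main} falls short of a complete answer to Question
\ref{question_main}. It assumes that $\kappa$ is regular and uncountable, and it
does not cover the cases $\bb_\kappa\leq\kappa^{++}$ and $2^{\aleph_0}>\kappa^+$.

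The proof splits according to the value of $\bb_{\kappa^+}$. If
$\bb_{\kappa^+}=\kappa^{++}$, then an unbounded family of clubs transfers a
known coloring of $[\kappa^+]^2$ to $\kappa^{++}\times\kappa^+$ (see Proposition
\ref{proposition_unbounded}). This is a variant of the familiar use of unbounded
families in oscillation theory (see \cite{Walks}).

The main case is $\bb_{\kappa^+}>\kappa^{++}$. Here we begin with the standard
device for producing eventually different functions: we take an increasing
sequence $\seq{h_\xi\st\xi<\kappa^{++}}$ in ${}^{\kappa^+}\kappa^+$ with an upper
bound $g$. By the Milner--Rado paradox \cite{MilnerRado}, each ordinal
$g(\alpha)$ is a union of countably many sets of small order type, so we can
assign to $(\xi,\alpha)$ the index of the first piece containing
$h_\xi(\alpha)$. This index is unbounded on every full rectangle. That alone does
not give a coloring with two colors, since the set of indices on a rectangle
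might be very sparse. We choose the decompositions so that it never is.

In Section \ref{section_derivative} we measure order types by means of a Cantor
derivative. In Section \ref{section_decompositions} we use $\bb_\kappa$ to build
decompositions in which passing from a limit point to a prescribed set
converging to it raises the index by at most one (Proposition
\ref{proposition_decomposition}). We then use $2^{\aleph_0}\leq\kappa^+$ to show
that every cofinal subset of $\kappa^{++}$ can be differentiated any finite
number of times using only prescribed sets of a fixed size (Proposition
\ref{proposition_iteration}). The colorings are constructed in Section
\ref{section_colorings}. There we also show that the relation fails when
$\spl_\kappa>\kappa^{++}$ (Corollary \ref{corollary_splitting}), and that for
many $\kappa$ the terraced cube relation already fails on a two-dimensional face
(Corollary \ref{corollary_faces}).

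\section{A Cantor derivative for cofinality $\kappa$}\label{section_derivative}

Throughout the article, $\kappa$ is a regular uncountable cardinal and
$\lambda=\kappa^+$. For $m<\omega$, $\kappa^m$ denotes ordinal exponentiation.
For each ordinal $\gamma$ of cofinality $\kappa$ that we consider, we fix an
increasing continuous sequence $\seq{\gamma_i\st i<\kappa}$ cofinal in $\gamma$,
and we let $J_{\gamma,i}=[\gamma_i,\gamma_{i+1})$. We say that $U$ \emph{contains
a tail of $Y$ below $\gamma$} if $Y\cap[\varepsilon,\gamma)\subseteq U$ for some
$\varepsilon<\gamma$.

\begin{definition}
For a set of ordinals $Y$, let
\[d(Y)=\{\gamma\st\cf(\gamma)=\kappa\text{ and }\sup(Y\cap\gamma)=\gamma\}.\]
Let $d^0(Y)=Y$ and $d^{m+1}(Y)=d(d^m(Y))$. We write $Y\in\I_m$ if
$d^m(Y)=\emptyset$.
\end{definition}

Thus $d$ is the Cantor derivative of the topology obtained from the order
topology by isolating all ordinals whose cofinality is not $\kappa$. We will use
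the following properties, often without mention.

\begin{fact}\label{fact_basic}
Let $m<\omega$ and let $Y$ be a set of ordinals.
\begin{enumerate}
\item The operator $d$ commutes with unions of fewer than $\kappa$ sets. Hence
$\I_m$ is closed under subsets and under unions of fewer than $\kappa$ sets.
\item $d(d(Y))\subseteq d(Y)$, and $\I_m\subseteq\I_{m+1}$.
\item If $m\geq1$ and $\varepsilon<\gamma$, then $\gamma\in d^m(Y)$ if and only
if $\gamma\in d^m(Y\cap[\varepsilon,\gamma))$.
\item $Y\in\I_m$ if and only if $\ot(Y)<\kappa^m$.
\end{enumerate}
\end{fact}

\begin{proof}
Items (1) and (2) are immediate, and (3) follows by induction on $m$. Item (4) is
trivial for $m=0$. Let $\seq{y_\beta\st\beta<\theta}$ be the increasing
enumeration of $Y$. By induction on $m\geq1$, the elements of $d^m(Y)$ are the
ordinals $\sup_{\beta<\delta}y_\beta$, where $\delta\leq\theta$ has cofinality
$\kappa$ and is of the form $\kappa^m\cdot\rho$. The least ordinal of this form
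with cofinality $\kappa$ is $\kappa^m$, and (4) follows.
\end{proof}

\begin{fact}[Milner and Rado \cite{MilnerRado}]\label{fact_milner_rado}
Every set of ordinals of cardinality at most $\kappa$ is a union
$\bigcup_{n<\omega}P_n$ with $\ot(P_n)\leq\kappa^n$, and hence
$P_n\in\I_{n+1}$, for all $n<\omega$.
\end{fact}

The next two lemmas give ways of forming unions of $\kappa$ many sets while
keeping control of the derivative.

\begin{lemma}\label{lemma_diagonal}
Suppose $\cf(\gamma)=\kappa$ and $Z_i\in\I_m$ for all $i<\kappa$. Then the set
$R=\bigcup_{i<\kappa}(Z_i\cap J_{\gamma,i})$ is in $\I_{m+1}$.
\end{lemma}

\begin{proof}
If $m=0$ then $R=\emptyset$, so assume $m\geq1$. For $\delta<\gamma$, the set
$R\cap\delta$ is covered by fewer than $\kappa$ of the sets $Z_i$, so it is in
$\I_m$. By Fact \ref{fact_basic}(3) we have $d^m(R)\subseteq\{\gamma\}$, and
therefore $d^{m+1}(R)=\emptyset$.
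\end{proof}

\begin{lemma}\label{lemma_tails}
Suppose $W\in\I_a$ and $b\geq1$, and for each $\gamma\in W$ of cofinality
$\kappa$ we are given a set $R_\gamma\subseteq\gamma$ in $\I_b$. Then there is a
set $U\subseteq\bigcup_\gamma R_\gamma$ in $\I_{a+b}$ that contains a tail of
$R_\gamma$ below $\gamma$ for each such $\gamma$.
\end{lemma}

\begin{proof}
For $r<a$, let $V_r$ be the set of $\gamma\in W$ of cofinality $\kappa$ such that
$\gamma\in d^r(W)\setminus d^{r+1}(W)$. Since $d^0(W)=W$ and
$d^a(W)=\emptyset$, every $\gamma\in W$ of cofinality $\kappa$ lies in some
$V_r$.

Fix $r<a$. For $\gamma\in V_r$, choose $\varepsilon_\gamma<\gamma$ with
$d^r(W)\cap\gamma\subseteq\varepsilon_\gamma$, and let
$K_\gamma=[\varepsilon_\gamma,\gamma]$. These intervals are pairwise disjoint,
because $V_r\subseteq d^r(W)$. Let us observe that, for any sets
$E_\gamma\subseteq K_\gamma$, we have $d(E_\gamma)\subseteq K_\gamma$ and
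\begin{equation}\label{equation_sum}
d\Big(\bigcup_{\gamma\in V_r}E_\gamma\Big)\subseteq
d(V_r)\cup\bigcup_{\gamma\in V_r}d(E_\gamma).
\end{equation}
Indeed, suppose $\delta$ belongs to the left side but not to $d(V_r)$. Then
$V_r\cap\delta$ is bounded in $\delta$, so some final segment of $\delta$ meets
only the interval $K_\gamma$ with $\gamma=\min(V_r\setminus\delta)$. Hence
$\delta\in d(E_\gamma)$.

Let $U_r=\bigcup_{\gamma\in V_r}(R_\gamma\cap K_\gamma)$. Using
\eqref{equation_sum} and Fact \ref{fact_basic}(1) and (2), we see by induction on
$k\geq1$ that
\[d^k(U_r)\subseteq d(V_r)\cup\bigcup_{\gamma\in V_r}d^k(R_\gamma\cap K_\gamma).\]
Thus $d^b(U_r)\subseteq d(V_r)\subseteq d(W)$, and so
$d^{a+b}(U_r)\subseteq d^{a+1}(W)=\emptyset$. The set $U=\bigcup_{r<a}U_r$ is as
required.
\end{proof}

\section{Milner--Rado decompositions and prescribed sets}\label{section_decompositions}

\subsection{Decompositions that absorb fewer than $\bb_\kappa$ sets}

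The following lemma is the only place where we use the value of $\bb_\kappa$.

\begin{lemma}\label{lemma_covering}
Suppose $\beta<\lambda$, $m<\omega$, and $\Y$ is a family of fewer than
$\bb_\kappa$ subsets of $\beta$, all in $\I_m$. Then there is a
$\subseteq$-increasing sequence $\seq{Z_\nu\st\nu<\kappa}$ of subsets of $\beta$,
all in $\I_m$, such that every $Y\in\Y$ is contained in some $Z_\nu$.
\end{lemma}

\begin{proof}
We proceed by induction on $m$. Fix an injection $e:\beta+1\to\kappa$. For $m=0$
let $Z_\nu=\emptyset$. The members of $\I_1$ are the sets of size less than
$\kappa$, so for $m=1$ we may let $Z_\nu=\{\delta<\beta\st e(\delta)<\nu\}$.

Suppose that the lemma holds for some $m\geq1$ and that the members of $\Y$ are
in $\I_{m+1}$. Let $G$ be the set of ordinals $\gamma\leq\beta$ of cofinality
$\kappa$. For $Y\in\Y$, the set $d^m(Y)$ is a subset of $G$ of size less than
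$\kappa$. So, if $\gamma\in G$, then $d^m(Y)\cap\gamma$ is bounded in $\gamma$,
and hence $Y\cap J_{\gamma,i}\in\I_m$ for all sufficiently large $i<\kappa$.

Apply the inductive hypothesis to the family of all sets $Y\cap J_{\gamma,i}$
that are in $\I_m$, where $Y\in\Y$, $\gamma\in G$ and $i<\kappa$. This family has
size at most $|\Y|\cdot\kappa<\bb_\kappa$. Let $\seq{T_\nu\st\nu<\kappa}$ be the
resulting sequence. For $Y\in\Y$ and $\gamma\in G$, choose
$f_{Y,\gamma}:\kappa\to\kappa$ such that
\[Y\cap J_{\gamma,i}\subseteq T_{f_{Y,\gamma}(i)}\]
for all sufficiently large $i$. There are fewer than $\bb_\kappa$ of these
functions, so some $f:\kappa\to\kappa$ eventually dominates them all. For
$\gamma\in G$, let
\[R_\gamma=\bigcup_{i<\kappa}(T_{f(i)}\cap J_{\gamma,i}).\]
Then $R_\gamma\in\I_{m+1}$ by Lemma \ref{lemma_diagonal}, and $R_\gamma$ contains
a tail of every $Y\in\Y$ below $\gamma$.

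For $Y\in\Y$, let
\[Y^*=Y\setminus\bigcup\{R_\gamma\st\gamma\in d^m(Y)\}.\]
If $\gamma\in d^m(Y)$, then $Y^*\cap\gamma$ is bounded in $\gamma$, so
$\gamma\notin d^m(Y^*)$. Since $d^m(Y^*)\subseteq d^m(Y)$, it follows that
$Y^*\in\I_m$. Apply the inductive hypothesis a second time, now to
$\{Y^*\st Y\in\Y\}$, to obtain a sequence $\seq{T^*_\nu\st\nu<\kappa}$. Let
\[Z_\nu=T^*_\nu\cup\bigcup\{R_\gamma\st\gamma\in G\text{ and }e(\gamma)<\nu\}.\]
Each $Z_\nu$ is a union of fewer than $\kappa$ members of $\I_{m+1}$, so it is in
$\I_{m+1}$. For $Y\in\Y$ we can choose $\nu<\kappa$ with $Y^*\subseteq T^*_\nu$
and $e[d^m(Y)]\subseteq\nu$, and then $Y\subseteq Z_\nu$.
\end{proof}

We can now strengthen Fact \ref{fact_milner_rado}. It is important that the
bound in item (2) below does not depend on $\beta$ or $\Y$.

\begin{proposition}\label{proposition_decomposition}
Suppose $\beta<\lambda$ and $\Y$ is a family of fewer than $\bb_\kappa$ subsets
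of $\beta$. Then there is a $\subseteq$-increasing sequence
$\seq{W_n\st n<\omega}$ with the following properties.
\begin{enumerate}
\item $\bigcup_{n<\omega}W_n=\beta$.
\item $W_n\in\I_{n^2}$ for all $n<\omega$.
\item If $\gamma\in W_n$ has cofinality $\kappa$ and $Y\in\Y$ is in $\I_n$, then
$W_{n+1}$ contains a tail of $Y$ below $\gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Fact \ref{fact_milner_rado}, write $\beta=\bigcup_{n<\omega}P_n$ with
$P_n\in\I_{n+1}$. Let $W_0=\emptyset$, and suppose that $W_n\in\I_{n^2}$ has been
defined. Let $\seq{Z_\nu\st\nu<\kappa}$ be obtained by applying Lemma
\ref{lemma_covering} to those members of $\Y$ that are in $\I_n$. For
$\gamma\in W_n$ of cofinality $\kappa$, let
\[R_\gamma=\bigcup_{i<\kappa}(Z_i\cap J_{\gamma,i}).\]
Then $R_\gamma\in\I_{n+1}$ by Lemma \ref{lemma_diagonal}. As the sets $Z_i$
increase, $R_\gamma$ contains a tail below $\gamma$ of each of them, and hence of
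each $Y\in\Y$ that is in $\I_n$.

By Lemma \ref{lemma_tails}, there is a set $U\subseteq\beta$ in $\I_{n^2+n+1}$
that contains a tail of $R_\gamma$ below $\gamma$ for each such $\gamma$. Let
$W_{n+1}=W_n\cup U\cup P_n$. Since $n^2+n+1\leq(n+1)^2$, we have
$W_{n+1}\in\I_{(n+1)^2}$. Properties (1) and (3) hold by construction.
\end{proof}

\subsection{Iterating the derivative along prescribed sets}\label{section_iteration}

We next specify the sets to which Proposition \ref{proposition_decomposition}
will be applied.

\begin{lemma}\label{lemma_family}
There is a family $\X$ of at most $\lambda^+$ subsets of $\lambda^+$ such that
each member of $\X$ is in $\I_m$ for some $m<\omega$, and each subset of
$\lambda^+$ of size $\kappa$ is covered by countably many members of $\X$.
\end{lemma}

\begin{proof}
Write each $\delta<\lambda^+$ as the union of a $\subseteq$-increasing sequence
$\seq{M_{\delta,\alpha}\st\alpha<\lambda}$ of sets of size at most $\kappa$.
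Every subset of $\lambda^+$ of size $\kappa$ is contained in some
$M_{\delta,\alpha}$. Decompose each $M_{\delta,\alpha}$ as in Fact
\ref{fact_milner_rado}, and let $\X$ consist of all the pieces.
\end{proof}

Fix such a family $\X$ for the rest of the article. Its members have size at most
$\kappa$ by Fact \ref{fact_basic}(4).

\begin{definition}
For $B\subseteq\lambda^+$ and $m<\omega$, let
\[D_m(B)=\bigcup\{d(B\cap x)\st x\in\X\text{ and }x\in\I_m\}.\]
Let $D_m^0(B)=B$ and $D^{j+1}_m(B)=D_m(D^j_m(B))$.
\end{definition}

The set $D_m(B)$ increases with both $m$ and $B$. Moreover,
\begin{equation}\label{equation_union}
d(B)=\bigcup_{m<\omega}D_m(B).
\end{equation}
To see this, suppose $\gamma\in d(B)$ and let $y\subseteq B\cap\gamma$ be cofinal
in $\gamma$ of order type $\kappa$. Countably many members of $\X$ cover $y$, and
since $\kappa$ is regular and uncountable, one of them contains a cofinal subset
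of $y$. The other inclusion is clear.

Equation \eqref{equation_union} lets us carry out any one application of $d$ with
a suitable $m$. The next proposition shows that a single $m$ suffices for
arbitrarily many applications. It is the only place where we use the size of the
continuum.

\begin{proposition}\label{proposition_iteration}
Suppose $2^{\aleph_0}\leq\lambda$ and $A$ is cofinal in $\lambda^+$. Then there
are $m<\omega$ and $\gamma<\lambda^+$ such that $\gamma\in D_m^j(A)$ for all
$j\geq1$.
\end{proposition}

\begin{proof}
The set $d(A)$ is stationary in $\lambda^+$. For $\delta\in d(A)$, let
\[r(\delta)=\{(m,j)\in\omega\times\omega\st\delta\in D^j_m(A)\}.\]
Since $2^{\aleph_0}\leq\lambda$, the function $r$ is constant on some stationary
set $S\subseteq d(A)$. The elements of $S$ have cofinality $\kappa$, so we can
fix $\gamma\in S\cap d(S)$. By \eqref{equation_union}, there is $m<\omega$ such
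that $\gamma\in D_m(A)\cap D_m(S)$.

We show by induction on $j\geq1$ that $\gamma\in D^j_m(A)$. This holds for $j=1$.
If it holds for $j$, then $S\subseteq D^j_m(A)$, because $r$ is constant on $S$.
Therefore $\gamma\in D_m(S)\subseteq D_m^{j+1}(A)$.
\end{proof}

\section{The colorings}\label{section_colorings}

\subsection{Colorings from unbounded families}

We will need the following theorem. It is due to Shelah for uncountable $\mu$ and
to Moore \cite{Moore} for $\mu=\omega$. A uniform proof was given by Rinot and
Todorcevic \cite{RinotTodorcevic}.

\begin{fact}\label{fact_rectangular}
Suppose $\mu$ is an infinite regular cardinal and $\nu=\mu^+$. There is a function
$o:[\nu]^2\to\nu$ such that, for all cofinal $S,X\subseteq\nu$ and all
$\tau<\nu$, there are $\delta\in S$ and $\alpha\in X$ with $\delta<\alpha$ and
$o(\delta,\alpha)=\tau$.
\end{fact}

\begin{proposition}\label{proposition_unbounded}
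If $\nu$ is the successor of an infinite regular cardinal, then
$\npol{\bb_\nu}{\nu}{\nu}$.
\end{proposition}

\begin{proof}
Let $\seq{f_\xi\st\xi<\bb_\nu}$ be $\leq^*$-increasing and unbounded in
${}^\nu\nu$, and let $C_\xi$ be the club of limit ordinals $\delta<\nu$ with
$f_\xi[\delta]\subseteq\delta$. Let $o$ be as in Fact \ref{fact_rectangular}.
Define
\[c(\xi,\alpha)=o(\max(C_\xi\cap\alpha),\alpha)\]
if $C_\xi\cap\alpha$ has a largest element, and $c(\xi,\alpha)=0$ otherwise.

Fix a full rectangle $A\times X$. Let $S$ be the set of $\delta<\nu$ such that,
for every $\alpha\in(\delta,\nu)$, there is $\xi\in A$ with
$\delta=\max(C_\xi\cap\alpha)$.

\begin{claim}
$S$ is cofinal in $\nu$.
\end{claim}

\begin{proof}
Suppose $S\subseteq\delta_0<\nu$. For each $\delta\in[\delta_0,\nu)$ there is then
an $F(\delta)\in(\delta,\nu)$ such that, whenever $\xi\in A$ and
$\delta\in C_\xi$, the set $C_\xi$ meets $(\delta,F(\delta))$. Let $E$ be the club
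of limit ordinals $\varepsilon<\nu$ such that $F(\delta)<\varepsilon$ for all
$\delta\in[\delta_0,\varepsilon)$.

Suppose $\xi\in A$ and $\varepsilon\in E$ is greater than
$\min(C_\xi\setminus\delta_0)$. By the choice of $F$, the set
$C_\xi\cap\varepsilon$ has no largest element. As $C_\xi$ is closed, it follows
that $\varepsilon\in C_\xi$. Hence the function
$\beta\mapsto\min(E\setminus(\beta+1))$ eventually dominates $f_\xi$ for every
$\xi\in A$. This is impossible, since $A$ is cofinal in $\bb_\nu$.
\end{proof}

Given $\tau<\nu$, choose $\delta\in S$ and $\alpha\in X$ with $\delta<\alpha$ and
$o(\delta,\alpha)=\tau$. Then choose $\xi\in A$ with
$\delta=\max(C_\xi\cap\alpha)$. We have $c(\xi,\alpha)=\tau$.
\end{proof}

\subsection{Colorings from bounded families}

When $\bb_\lambda>\lambda^+$ we obtain more than Theorem \ref{theorem_main}
asserts.

\begin{theorem}\label{theorem_bounded}
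Suppose $2^{\aleph_0}\leq\lambda$, $\bb_\kappa>\lambda^+$ and
$\bb_\lambda>\lambda^+$. Then there is a function
$c:\lambda^+\times\lambda\to\omega$ such that, for every cofinal
$A\subseteq\lambda^+$, we have $c[A\times\{\alpha\}]=\omega$ for all sufficiently
large $\alpha<\lambda$.
\end{theorem}

\begin{proof}
In this proof, ``for almost all $\alpha$'' means ``for all sufficiently large
$\alpha<\lambda$''. Since $\lambda=\kappa^+$, any $\kappa$ many statements that
each hold for almost all $\alpha$ hold simultaneously for almost all $\alpha$.

We recursively choose functions $h_\xi:\lambda\to\lambda$, for
$\xi\leq\lambda^+$, so that if $\xi<\eta$ then $h_\xi(\alpha)<h_\eta(\alpha)$ for
almost all $\alpha$. If $\cf(\gamma)=\kappa$, we let
\[h_\gamma(\alpha)=\sup_{i<\kappa}h_{\gamma_i}(\alpha).\]
At all other stages we take any strict eventual upper bound of the earlier
functions, which exists because $\bb_\lambda>\lambda^+$. Let $g=h_{\lambda^+}$.
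The sequence has the following two properties.
\begin{enumerate}
\item[(a)] If $x\subseteq\lambda^+$ and $|x|\leq\kappa$, then for almost all
$\alpha$ the map $\xi\mapsto h_\xi(\alpha)$ is strictly increasing on $x$ and
sends $x$ into $g(\alpha)$.
\item[(b)] If $\gamma<\lambda^+$ has cofinality $\kappa$ and $y\subseteq\gamma$ is
cofinal of order type $\kappa$, then
$h_\gamma(\alpha)=\sup_{\xi\in y}h_\xi(\alpha)$ for almost all $\alpha$.
\end{enumerate}
Property (a) is clear, and (b) follows by applying (a) to
$y\cup\{\gamma_i\st i<\kappa\}$.

For $x\subseteq\lambda^+$ and $\alpha<\lambda$, let
\[x[\alpha]=\{h_\xi(\alpha)\st\xi\in x\}\cap g(\alpha).\]
For each $\alpha<\lambda$, the family $\Y_\alpha=\{x[\alpha]\st x\in\X\}$ has size
at most $\lambda^+<\bb_\kappa$. Let $\seq{W^\alpha_n\st n<\omega}$ be the
decomposition of $g(\alpha)$ given by Proposition \ref{proposition_decomposition}
for this family. Define
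\[N(\xi,\alpha)=\min\{n<\omega\st h_\xi(\alpha)\in W^\alpha_n\}\]
if $h_\xi(\alpha)<g(\alpha)$, and $N(\xi,\alpha)=0$ otherwise.

Let $k_i=2^{3^i}$ for $i<\omega$, so that $k_{i+1}=k_i^3$. Fix a function
$\varphi:\omega\to\omega$ that is constant on each interval $(k_i,k_{i+1}]$ and
takes each value on infinitely many of these intervals. Our coloring is
\[c(\xi,\alpha)=\varphi(N(\xi,\alpha)).\]

Suppose $A$ is cofinal in $\lambda^+$. By Proposition \ref{proposition_iteration},
fix $m<\omega$ and $\gamma^*<\lambda^+$ such that $\gamma^*\in D^j_m(A)$ for all
$j\geq1$.

\begin{claim}\label{claim_transfer}
Suppose $j<\omega$ and $\gamma\in D^j_m(A)$. Then, for almost all $\alpha$, the
following holds for every $n\geq m$:
\begin{equation}\label{equation_transfer}
h_\gamma(\alpha)\in W^\alpha_n\quad\Longrightarrow\quad
h_\gamma(\alpha)\in d^j\big(A[\alpha]\cap W^\alpha_{n+j}\big).
\end{equation}
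\end{claim}

\begin{proof}
We proceed by induction on $j$. If $j=0$, then $\gamma\in A$ and the claim is
immediate.

Suppose $\gamma\in D^{j+1}_m(A)$. Then $\cf(\gamma)=\kappa$, and there are
$x\in\X$ with $x\in\I_m$ and a set
\[y\subseteq x\cap D^j_m(A)\cap\gamma\]
that is cofinal in $\gamma$ of order type $\kappa$. For almost all $\alpha$, the
conclusion of (a) holds for $x$, the conclusion of (b) holds for $y$, and the
inductive hypothesis holds at $\alpha$ for every $\xi\in y$.

Fix such an $\alpha$, let $\beta=h_\gamma(\alpha)$, and suppose that $n\geq m$ and
$\beta\in W^\alpha_n$. The sequence $\seq{h_\xi(\alpha)\st\xi\in y}$ is strictly
increasing and cofinal in $\beta$, so $\cf(\beta)=\kappa$. The set $x[\alpha]$ has
the same order type as $x$, so by Fact \ref{fact_basic}(4) it is in
$\I_m\subseteq\I_n$. By Proposition \ref{proposition_decomposition}(3), the set
$W^\alpha_{n+1}$ contains a tail of $x[\alpha]$ below $\beta$. Thus
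$h_\xi(\alpha)\in W^\alpha_{n+1}$ for all sufficiently large $\xi\in y$. For such
$\xi$, the inductive hypothesis, applied with $n+1$ in place of $n$, gives
\[h_\xi(\alpha)\in d^j\big(A[\alpha]\cap W^\alpha_{n+j+1}\big).\]
These ordinals are cofinal in $\beta$, so
$\beta\in d^{j+1}(A[\alpha]\cap W^\alpha_{n+j+1})$, as required.
\end{proof}

For almost all $\alpha$, we have $h_{\gamma^*}(\alpha)<g(\alpha)$, and
\eqref{equation_transfer} holds for $\gamma=\gamma^*$, all $j\geq1$ and all
$n\geq m$. Fix such an $\alpha$, and fix $n\geq m$ with
$h_{\gamma^*}(\alpha)\in W^\alpha_n$. Then
\[A[\alpha]\cap W^\alpha_{n+j}\notin\I_j\quad\text{for all }j\geq1.\]

Let $i$ be large enough that $n+k_i^2\leq k_{i+1}$, and put $j=k_i^2$. By
Proposition \ref{proposition_decomposition}(2) we have $W^\alpha_{k_i}\in\I_j$.
Hence $A[\alpha]\cap W^\alpha_{n+j}$ is not contained in $W^\alpha_{k_i}$. In
other words, there is $\xi\in A$ with
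\[k_i<N(\xi,\alpha)\leq n+k_i^2\leq k_{i+1}.\]
So $N[A\times\{\alpha\}]$ meets all but finitely many of the intervals
$(k_i,k_{i+1}]$. By the choice of $\varphi$, we conclude that
$c[A\times\{\alpha\}]=\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem_main}]
If $\bb_\lambda=\lambda^+$, apply Proposition \ref{proposition_unbounded} with
$\nu=\lambda$ and replace each infinite color by $0$. If $\bb_\lambda>\lambda^+$,
the coloring of Theorem \ref{theorem_bounded} takes all values on every full
rectangle $A\times X$, since $X$ is cofinal in $\lambda$.
\end{proof}

\subsection{Consequences}

Theorem \ref{theorem_main} and Proposition \ref{proposition_unbounded} restrict
the bounding numbers in any model of the positive relation.

\begin{corollary}
If $2^{\aleph_0}\leq\kappa^+$ and $\pol{\kappa^{++}}{\kappa^+}$ holds, then
\[\bb_\kappa\leq\kappa^{++}<\bb_{\kappa^+}.\]
\end{corollary}

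The terraced cube relation at $\kappa$ implies each of the relations
\begin{equation}\label{equation_faces}
\pol{\kappa^+}{\kappa},\qquad
\pol{\kappa^{++}}{\kappa},\qquad
\pol{\kappa^{++}}{\kappa^+},
\end{equation}
which we call its \emph{faces}. The first two can be obtained from a large
splitting number. Recall that $\spl_\kappa$ is the least size of a family
$\mathcal F\subseteq P(\kappa)$ such that for every $X\in[\kappa]^\kappa$ there is
$a\in\mathcal F$ with $|X\cap a|=|X\setminus a|=\kappa$. The inequality
$\spl_\kappa>\kappa^{++}$ is consistent relative to large cardinals (see
\cite{BenNeriaGitik}). We show that this way of obtaining the first two faces
always destroys the third.

\begin{corollary}\label{corollary_splitting}
If $\spl_\kappa>\kappa^{++}$, then the first two relations in
\eqref{equation_faces} hold and the third fails.
\end{corollary}

\begin{proof}
The first assertion is well known. Given $c:\theta\times\kappa\to2$ with
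$\theta\in\{\kappa^+,\kappa^{++}\}$, there is $X\in[\kappa]^\kappa$ on which every
function $c(\xi,\cdot)$ is eventually constant. The constant, and the point from
which it is attained, are the same for $\theta$ many $\xi$.

For the second assertion, note first that $2^{\aleph_0}<\kappa$. Otherwise there
are distinct $s_\alpha\subseteq\omega$ for $\alpha<\kappa$, and the countably many
sets $\{\alpha<\kappa\st n\in s_\alpha\}$ form a splitting family. Raghavan and
Shelah \cite{RaghavanShelah} proved that $\spl_\kappa\leq\bb_\kappa$ for every
regular uncountable $\kappa$. So Theorem \ref{theorem_main} applies.
\end{proof}

Finally, we obtain a statement with no hypothesis on bounding or splitting
numbers. For the cardinals it covers, it strengthens Garti's theorem \cite{Garti}
that the terraced cube relation fails.

\begin{corollary}\label{corollary_faces}
Suppose $\kappa$ is the successor of an infinite regular cardinal and
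$2^{\aleph_0}\leq\kappa^+$. Then at least one of the relations in
\eqref{equation_faces} fails.
\end{corollary}

\begin{proof}
If $\bb_\kappa=\kappa^+$ or $\bb_\kappa=\kappa^{++}$, then Proposition
\ref{proposition_unbounded}, with $\nu=\kappa$, refutes the first or the second
relation, respectively. If $\bb_\kappa>\kappa^{++}$, then Theorem
\ref{theorem_main} refutes the third.
\end{proof}

\section{Questions}

We close with some questions about the hypotheses of Theorem \ref{theorem_main}.
As before, $\kappa$ is regular and uncountable. The inequality
$\bb_\kappa>\kappa^{++}$ allowed one decomposition of $g(\alpha)$ to absorb the
images of all members of $\X$. We do not know how to proceed when these images
form an unbounded family.

\begin{question}
Suppose $2^{\aleph_0}\leq\kappa^+$ and
$\bb_\kappa\leq\kappa^{++}<\bb_{\kappa^+}$. Must $\pol{\kappa^{++}}{\kappa^+}$
fail?
\end{question}

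A positive answer to the next question would remove the assumption on the
continuum from all of our results.

\begin{question}
Can one choose, in ZFC, a family $\X$ as in Lemma \ref{lemma_family} for which
the conclusion of Proposition \ref{proposition_iteration} holds for every cofinal
$A\subseteq\kappa^{++}$?
\end{question}

Proposition \ref{proposition_unbounded} produces $\kappa^+$ colors when
$\bb_{\kappa^+}=\kappa^{++}$, whereas Theorem \ref{theorem_bounded} produces only
countably many.

\begin{question}
Do the hypotheses of Theorem \ref{theorem_main} imply
$\npol{\kappa^{++}}{\kappa^+}{\kappa^+}$?
\end{question}

\end{document}
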